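\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\qed{\hfill $\square$}
\def\R{\mathbb R}
\def\Ric{\operatorname{Ric}}
\def\tr{\operatorname{tr}}
\def\A{\mathcal A}
\def\W{\mathcal W}

\begin{document}

\title[An oscillator on shrinking solitons]{\bf A harmonic oscillator on gradient shrinking solitons and the sharp logarithmic Sobolev inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Carrillo and Ni that a gradient shrinking Ricci soliton has finite weighted volume and satisfies a sharp logarithmic Sobolev inequality whose constant $\mu_s$ is nonnegative. A particle is moved by the force $-2\nabla f$ for time $\pi/2$. The map from initial velocities to final positions is onto, and one integration of a Riccati inequality bounds the weighted volume by that of the Gaussian soliton. The same Riccati inequality, without the force, yields the logarithmic Sobolev inequality. No heat equation, reduced volume or curvature bound is used.
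\end{abstract}

\maketitle

\section{Introduction}

Let $(M,g)$ be a complete connected Riemannian $n$-manifold, with scalar curvature $S$ and volume element $d\Gamma$. Together with a smooth function $f$, it is a gradient shrinking soliton, or shrinker, when
\begin{equation}\label{soliton}
\Ric+\nabla^2f=\tfrac12 g .
\end{equation}
For $\tau>0$ let $\phi_\tau$ be the flow of $\nabla f$ at time $-\log\tau$, and put $g^\tau=\tau\phi_\tau^*g$ and $f^\tau=f\circ\phi_\tau$. The metrics $g^\tau$ are the slices of the associated self-similar Ricci flow. Perelman's entropy \cite{P} of a density $\rho=(4\pi\tau)^{-n/2}e^{-\psi}$ is
$$
\W(g^\tau,\rho,\tau)=\int_M\left\{\tau\left(|\nabla\psi|^2+S\right)+\psi-n\right\}\rho\,d\Gamma_\tau ,
$$
where all terms refer to $g^\tau$ and the integrand is zero where $\rho=0$. Our purpose is to give an elementary proof of the sharp logarithmic Sobolev inequality (LSI) of Carrillo and Ni \cite[Theorem 1.1]{CN}, in the following form.

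\begin{theorem}\label{main}
Every shrinker $(M,g,f)$ has the following properties.
\begin{enumerate}
\item[i)] The function $e^{-f}$ is integrable. After a constant is added to $f$,
\begin{equation}\label{norm}
(4\pi\tau)^{-n/2}\int_Me^{-f^\tau}d\Gamma_\tau=1\qquad\text{for all }\tau>0 .
\end{equation}
\item[ii)] The normalized $f$ has a minimum point $o$. Put $\mu_s=S(o)-f(o)$. For every $\tau>0$ and every nonnegative $\rho\in C_c^\infty(M)$ with $\int_M\rho\,d\Gamma_\tau=1$,
$$
\W(g^\tau,\rho,\tau)\ge-\mu_s .
$$
This is sharp: $-\mu_s$ is the infimum over these $\rho$, and it is the value of $\W$ at $\psi=f^\tau$. In particular the optimal constant is an isometry invariant and does not depend on $\tau$.
\item[iii)] $\mu_s\ge0$.
\end{enumerate}
\end{theorem}

In \cite{CN}, part i) comes from growth estimates for $f$ and the volume comparison of Wei and Wylie \cite{WW}. Part ii) comes from the Bakry--\'Emery criterion \cite{BE}, quoted through the HWI inequality of optimal transport. Part iii) is the deepest, and is proved there for bounded curvature. It combines LSIs at nearby scales, Perelman's Harnack inequality for the conjugate heat kernel, and a compactness argument for minimizers of $\W$. Yokota \cite{Y1,Y2} weakened and then removed the curvature hypothesis, by comparing the weighted volume with the limit of Perelman's reduced volume. Another route is the work of Li and Wang \cite{LW}, who develop the heat kernel and entropy monotonicity on arbitrary shrinkers and obtain the LSI at all scales.

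Here i) and iii) both follow from one change of variables. Let $F$ be the translate of $f$ for which $S+|\nabla F|^2=F$.

\begin{theorem}\label{osc}
Fix $p\in M$. For $v\in T_pM$ let $\gamma_v$ solve
$$
\ddot\gamma=-2\nabla F,\qquad \gamma(0)=p,\qquad\dot\gamma(0)=v,
$$
and put $\Phi(v)=\gamma_v(\pi/2)$. Then every point of $M$ equals $\Phi(v)$ for some $v$ with
\begin{equation}\label{jac}
e^{-F(\Phi(v))}\,|\det d\Phi_v|\le e^{-|v|^2/4}.
\end{equation}
Consequently $\int_Me^{-F}d\Gamma\le(4\pi)^{n/2}$.
\end{theorem}

On the Gaussian soliton $F=|x|^2/4$, and the particle is the harmonic oscillator $p\cos t+v\sin t$. A quarter period turns velocity into position, so $\Phi(v)=v$ and \eqref{jac} is an equality. On a general shrinker the same trigonometric functions still integrate the Riccati inequality, because of the identity \eqref{key} below.

Theorem \ref{osc} is a static form of Perelman's Jacobian comparison for $\mathcal L$-geodesics \cite[Section 7]{P}; see Remark \ref{rem}. In this sense the closest earlier argument is Yokota's. The $\mathcal L$-length was pulled back to a fixed shrinker by B.~Wang and J.~Wang \cite[Section 8]{WaWa}; see also \cite[Section 5.1]{LW2}. Actions with a potential go back in this subject to Li and Yau \cite{LY}, and their Jacobians were studied by Lee \cite{Le}. Conrado and Zhou \cite{CoZ} compared the weighted measure with the Gaussian measure on $T_pM$ through the ordinary exponential map. What appears to be new is the choice of time which makes the action autonomous and brings Perelman's infinite backward time to $\pi/2$. There is then no asymptotic limit to identify, and the estimate can be checked directly from \eqref{soliton}.

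For ii) one could now quote \cite{BE}. We prove the inequality instead, from the same Riccati lemma. The argument is an instance of the Alexandrov--Bakelman--Pucci method of Cabr\'e \cite{Ca} and Brendle \cite{B1,B2}, with the weighted Jacobian estimate of \cite{CMS}; compare \cite{J,Lu}.

Besides textbook material, we use only the two facts recalled at the start of Section 2. Section 3 contains the Riccati lemma. Parts i) and iii) are proved in Section 4, and part ii) in Section 5. Section 6, on the case $\mu_s=0$, is not needed for Theorem \ref{main}.

\section{Estimates on the potential}

On every complete shrinker, the function $S+|\nabla f|^2-f$ is constant (Hamilton \cite[Section 20]{H}), and $S\ge0$ (Chen \cite{Ch}; see also \cite{Z}). The first fact defines $F$. With the trace of \eqref{soliton} we have
\begin{equation}\label{ids}
S+|\nabla F|^2=F,\qquad S+\Delta F=\frac n2,\qquad \Delta F-|\nabla F|^2=\frac n2-F .
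\end{equation}
The second fact gives $|\nabla F|^2\le F$. Hence
\begin{equation}\label{lip}
F\ge0\quad\text{and}\quad\sqrt F\ \text{ is $\tfrac12$-Lipschitz}.
\end{equation}
In particular $\nabla f$ grows at most linearly, so $\phi_\tau$ is defined for all $\tau>0$. The quantities $\tau^{-n/2}d\Gamma_\tau$, $\tau S$, $\tau|\nabla\psi|^2$ and $f^\tau$ are the pull-backs by $\phi_\tau$ of the corresponding ones for $g$. It therefore suffices to prove Theorem \ref{main} for $\tau=1$.

The next lemma, due to Cao and Zhou \cite{CZ} and given here in the form of \cite{HM}, is needed only for the point $o$ and for cutoff functions.

\begin{lemma}\label{proper}
For all $p,q\in M$ we have $\sqrt{F(p)}+\sqrt{F(q)}\ge\frac12d(p,q)-2n$. Hence $F$ is proper and attains its minimum.
\end{lemma}

\noindent{\sl Proof.} We may assume $r=d(p,q)\ge2$. Let $c:[0,r]\to M$ be a minimizing geodesic from $p$ to $q$, and let $\zeta(s)=\min\{s,1,r-s\}$. The second variation of length, \eqref{soliton} and an integration by parts give
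$$
2(n-1)\ge\int_0^r\zeta^2\Ric(c',c')\,ds=\frac r2-\frac23+\int_0^r(\zeta^2)'(F\circ c)'\,ds .
$$
Only $[0,1]$ and $[r-1,r]$ contribute to the last integral. On these intervals $|\nabla F|$ is at most $\sqrt{F(p)}+\frac12$ and $\sqrt{F(q)}+\frac12$ respectively, and $|(\zeta^2)'|$ has integral $1$ on each. \qed

\section{Least action and Jacobians}

Let $U\ge0$ be smooth on $M$, let $T>0$, and consider the action
$$
\A(\gamma)=\int_0^T\left(\tfrac12|\dot\gamma|^2-U(\gamma)\right)dt .
$$
Its critical curves solve $\ddot\gamma=-\nabla U$, where dots on vector fields are covariant derivatives. Along a solution $\frac12|\dot\gamma|^2+U$ is constant, so the speed is bounded and the solution exists for all time. Write $\gamma_v$ for the solution with initial velocity $v\in TM$. We shall take $U=2F$ in Section 4 and $U=0$ in Section 5. The following lemma is classical.

\begin{lemma}\label{riccati}
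Suppose that one of the following holds.
\begin{enumerate}
\item[(a)] The curve $\gamma$ minimizes $\A$ among curves with the same endpoints.
\item[(b)] For a smooth function $u$ on an open set $\Omega$, the curve $\gamma$ minimizes $u(\gamma(0))+\A(\gamma)$ among curves from $\Omega$ to $\gamma(T)$.
\end{enumerate}
Then $\ddot\gamma=-\nabla U$, and in case {\rm (b)} also $\dot\gamma(0)=\nabla u$. In a parallel orthonormal frame along $\gamma$, let $P(t)$ be the differential of $T_{\gamma(0)}M\ni v\mapsto\gamma_v(t)$ at $\dot\gamma(0)$ in case {\rm (a)}, and of $x\mapsto\gamma_{\nabla u(x)}(t)$ at $\gamma(0)$ in case {\rm (b)}. Then $\det P>0$ on $(0,T)$, and there $\ell=\log\det P$ satisfies
\begin{equation}\label{ric}
\ddot\ell+\frac1n\dot\ell^{\,2}+\Ric(\dot\gamma,\dot\gamma)+\Delta U\le0 .
\end{equation}
\end{lemma}

\noindent{\sl Proof.} The first assertion is the first variation formula. Linearizing the equation of motion gives
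$$
\ddot P+\mathcal RP=0,\qquad \mathcal R=R(\cdot,\dot\gamma)\dot\gamma+\nabla^2U .
$$
The initial values $(P,\dot P)(0)$ are $(0,I)$ in case (a) and $(I,\nabla^2u)$ in case (b). The second variation
$$
\mathcal I(Y,Y)=\nabla^2u(Y(0),Y(0))+\int_0^T\left(|\dot Y|^2-\langle\mathcal RY,Y\rangle\right)dt
$$
is nonnegative on piecewise smooth fields with $Y(T)=0$. In case (a) we also require $Y(0)=0$ and omit the first term.

Suppose $P(t_0)\xi=0$ with $0<t_0<T$. Let $Y=P\xi$ on $[0,t_0]$ and $Y=0$ afterwards. Integration by parts gives $\mathcal I(Y,Z)=\langle\dot P(t_0)\xi,Z(t_0)\rangle$ for every admissible $Z$. Thus $\mathcal I(Y,Y)=0$, and since $\mathcal I\ge0$ this forces $\mathcal I(Y,\cdot)=0$. So $\dot P(t_0)\xi=0$, whence $P\xi\equiv0$ and $\xi=0$. As $\det P>0$ for small $t>0$, it is positive on $(0,T)$.

The matrix $P^{\top}\dot P-\dot P^{\top}P$ is constant and vanishes at $t=0$, so $Q=\dot PP^{-1}$ is symmetric. Take the trace of $\dot Q+Q^2+\mathcal R=0$ and use $\tr Q=\dot\ell$ and $\tr Q^2\ge(\tr Q)^2/n$. \qed

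\medskip

We shall combine the lemma with the area formula. For a smooth map $\Phi:N\to M$ of Riemannian $n$-manifolds, a closed set $D\subset N$ and a continuous function $w\ge0$, it gives
\begin{equation}\label{area}
\int_{\Phi(D)}w\,d\Gamma\le\int_D(w\circ\Phi)\,|\det d\Phi|\,d\Gamma_N .
\end{equation}

\section{The weighted volume and the sign of $\mu_s$}

\noindent{\sl Proof of Theorem \ref{osc}.} Take $U=2F$ and $T=\pi/2$, and fix $q\in M$. We first show that $\A$ has a minimizer among curves from $p$ to $q$. On such a curve of length $\lambda$, every point is within $\lambda/2$ of an endpoint. By \eqref{lip}, $\sqrt F\le C+\lambda/4$ along it, where $C=\max\{\sqrt{F(p)},\sqrt{F(q)}\}$. With the Cauchy--Schwarz inequality,
$$
\A\ge\frac{\lambda^2}{\pi}-\pi\left(C+\frac\lambda4\right)^2 .
$$
Since $\pi<4$, the right side tends to $+\infty$ with $\lambda$. A minimizing sequence therefore stays in a compact set and has $\int|\dot\gamma|^2$ bounded. The direct method gives a smooth minimizer $\gamma=\gamma_v$, and $\Phi(v)=q$.

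We prove \eqref{jac} for this $v$. Write $F$ also for $F\circ\gamma$. The quantity
$$
E=\tfrac14|\dot\gamma|^2+F=\tfrac14|v|^2+F(p)
$$
is constant, and $\ddot F=\nabla^2F(\dot\gamma,\dot\gamma)-2|\nabla F|^2$. By \eqref{soliton} and \eqref{ids},
\begin{equation}\label{key}
\begin{split}
\Ric(\dot\gamma,\dot\gamma)+2\Delta F&=\tfrac12|\dot\gamma|^2-\ddot F+2\left(\Delta F-|\nabla F|^2\right)\\
&=n+2E-(\ddot F+4F).
\end{split}
\end{equation}
Apply Lemma \ref{riccati}(a), noting that $P(\pi/2)=d\Phi_v$. If this is singular, \eqref{jac} is trivial. Otherwise $y=\log\det(P/\sin t)$ is smooth on $[0,\pi/2]$, with $y(0)=0$. Substituting $\ell=y+n\log\sin t$ and \eqref{key} in \eqref{ric}, we get
\begin{equation}\label{y}
\ddot y+2\dot y\cot t+\frac1n\dot y^2\le\ddot F+4F-2E .
\end{equation}
Discard $\dot y^2/n$ and multiply by $\sin t\cos t$. Both sides become derivatives:
$$
\frac d{dt}\Big[\,y+(\dot y-\dot F)\sin t\cos t+F\cos2t+E\sin^2t\,\Big]\le0 .
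$$
The bracket equals $F(p)$ at $t=0$, and $\log|\det d\Phi_v|-F(q)+E$ at $t=\pi/2$. This is \eqref{jac}.

Let $D\subset T_pM$ be the closure of the set of initial velocities of minimizers. Then $\Phi(D)=M$ and \eqref{jac} holds on $D$. By \eqref{area},
\begin{equation}\label{vol}
\int_Me^{-F}d\Gamma\le\int_De^{-F\circ\Phi}|\det d\Phi|\,dv\le\int_{T_pM}e^{-|v|^2/4}dv=(4\pi)^{n/2}.
\end{equation}
This completes the proof. \qed

\medskip

\noindent{\sl Proof of Theorem \ref{main}, {\rm i)} and {\rm iii)}.} By \eqref{vol} we have $(4\pi)^{-n/2}\int_Me^{-F}d\Gamma=e^{-m}$ for a real number $m\ge0$. So $f=F-m$ satisfies \eqref{norm}. At a minimum point $o$, which exists by Lemma \ref{proper}, \eqref{ids} gives $S(o)=F(o)=f(o)+m$. Thus $\mu_s=m\ge0$. \qed

\section{The sharp LSI}

From now on $f=F-\mu_s$, so that $d\nu=(4\pi)^{-n/2}e^{-f}d\Gamma$ is a probability measure. Put $\Delta_f=\Delta-\langle\nabla f,\nabla\cdot\rangle$. For nonnegative $h\in C_c^\infty(M)$ define
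$$
\delta(h)=\int_M\left(\frac{|\nabla h|^2}h-h\log h\right)d\nu ,
$$
the integrand being zero where $h=0$. Note that $\nabla h$ vanishes at such points.

\begin{proposition}\label{lsi}
If $\int_Mh\,d\nu=1$, then $\delta(h)\ge0$.
\end{proposition}

\noindent{\sl Proof.} Fix a compact set $K\subset M$. Fix also a connected, relatively compact, smooth open set $\Omega$ containing the support of $h$; if $M$ is compact take $\Omega=M$ and ignore the boundary. Choose $L>\max_{\overline\Omega\times K}d$, and put $h_\epsilon=h+\epsilon$ for $\epsilon>0$. The linear Neumann problem
$$
e^f\operatorname{div}\left(e^{-f}h_\epsilon\nabla u\right)=h_\epsilon\left(\log h_\epsilon-|\nabla\log h_\epsilon|^2+c_\epsilon\right)\ \text{ in }\Omega,\qquad
\partial_{\bf n}u=L\ \text{ on }\partial\Omega,
$$
with ${\bf n}$ the outer normal, has a solution $u\in C^\infty(\overline\Omega)$ when the constant $c_\epsilon$ meets the compatibility condition
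$$
c_\epsilon\int_\Omega h_\epsilon\,d\nu=\int_\Omega\left(\frac{|\nabla h|^2}{h_\epsilon}-h_\epsilon\log h_\epsilon\right)d\nu+\frac{\epsilon L}{(4\pi)^{n/2}}\int_{\partial\Omega}e^{-f}dA .
$$
Thus $c_\epsilon\to\delta(h)$ as $\epsilon\to0$. Completing the square in the equation gives
\begin{equation}\label{square}
\Delta_fu-\tfrac14|\nabla u|^2=\log h_\epsilon+c_\epsilon-\left|\nabla\log h_\epsilon+\tfrac12\nabla u\right|^2\le\log h_\epsilon+c_\epsilon .
\end{equation}

Let $\Psi(x)=\exp_x\nabla u(x)$. Given $q\in K$, let $x$ minimize $u+\frac12d(\cdot,q)^2$ on $\overline\Omega$. Then $x\notin\partial\Omega$: in the inward normal direction $u$ would decrease at rate $L$, while $\frac12d(\cdot,q)^2$ increases at rate at most $d(x,q)<L$. So a minimizing geodesic $\gamma:[0,1]\to M$ from $x$ to $q$ satisfies Lemma \ref{riccati}(b) with $U=0$ and $T=1$. In particular $q=\Psi(x)$ and $P(1)=d\Psi_x$.

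By \eqref{ric} and \eqref{soliton}, the function $z=\ell-f\circ\gamma$ satisfies
$$
\ddot z\le-\tfrac12|\nabla u(x)|^2,\qquad z(0)=-f(x),\qquad\dot z(0)=\Delta_fu(x).
$$
Integrating twice and using \eqref{square}, we obtain at $x$
$$
e^{-f\circ\Psi}|\det d\Psi|\le\exp\left(-f+\Delta_fu-\tfrac14|\nabla u|^2\right)\le e^{c_\epsilon}h_\epsilon e^{-f}.
$$
The points of $\Omega$ at which the left side is at most the right side form a closed subset of $\Omega$, whose image contains $K$. Hence \eqref{area} gives $\nu(K)\le e^{c_\epsilon}\int_\Omega h_\epsilon\,d\nu$. Letting $\epsilon\to0$, we find $\nu(K)\le e^{\delta(h)}$. Since $K$ is arbitrary, $1\le e^{\delta(h)}$. \qed

\medskip

\noindent{\sl Proof of Theorem \ref{main}, {\rm ii)}.} Write $\rho\,d\Gamma=h\,d\nu$, so that $\log h=f-\psi$. We expand $|\nabla f-\nabla\psi|^2$ and integrate the cross term by parts:
$$
\delta(h)=\int_M\left(|\nabla\psi|^2-2\Delta f+|\nabla f|^2-f+\psi\right)\rho\,d\Gamma .
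$$
By \eqref{ids}, $-2\Delta f+|\nabla f|^2-f=S-n+\mu_s$. So $\delta(h)=\W(g,\rho,1)+\mu_s$, and the inequality is Proposition \ref{lsi}.

For sharpness, take a smooth nonincreasing $\eta$ equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$, and put $\chi_k=\eta(F/k)$. By Lemma \ref{proper}, these functions have compact support. They increase to $1$, and equal $1$ on any given compact set for large $k$. Since $|\nabla F|^2\le F$, both $|\nabla\chi_k|$ and $|\langle\nabla\chi_k,\nabla F\rangle|$ are bounded uniformly in $k$. With $Z_k=\int_M\chi_k^2\,d\nu\to1$, dominated convergence gives
$$
\delta(\chi_k^2/Z_k)=\frac1{Z_k}\int_M\left(4|\nabla\chi_k|^2-\chi_k^2\log\chi_k^2\right)d\nu+\log Z_k\longrightarrow0 .
$$
So $-\mu_s$ is the infimum of $\W(g,\cdot,1)$, a quantity which involves the metric alone. Finally $\Delta_fF=\frac n2-F$ by \eqref{ids}, so
$$
\int_M\chi_k\left(F-\frac n2\right)d\nu=\int_M\langle\nabla\chi_k,\nabla F\rangle\,d\nu\longrightarrow0 .
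$$
By monotone convergence $\int_MF\,d\nu=n/2$. The value of $\W$ at $\psi=f$ is therefore $\int_M(2F-\mu_s-n)\,d\nu=-\mu_s$. \qed

\section{The equality case and the reduced volume}

The proof of Theorem \ref{osc} also gives the rigidity statement conjectured in \cite{CN} and first proved by Yokota \cite{Y1,Y2}.

\begin{corollary}
If $\mu_s=0$, then $(M,g)$ is isometric to $\R^n$.
\end{corollary}

\noindent{\sl Proof.} Equality holds throughout \eqref{vol}. By continuity, $D=T_pM$ and \eqref{jac} is an equality everywhere. Along each minimizer, then, $\dot y=0$ in \eqref{y} and $\tr Q^2=(\tr Q)^2/n$. Thus $Q=(\cot t)I$ and $\mathcal R=-\dot Q-Q^2=I$. At $t=0$ this reads
$$
R(\cdot,v)v+2\nabla^2F=I\qquad\text{at }p .
$$
This holds for a dense set of $v$, hence for all $v$. Taking $v=0$ gives $\nabla^2F=g/2$, and then the curvature vanishes at $p$. Since $p$ is arbitrary, the universal cover is $\R^n$. The lift of $F$ has Hessian $g/2$, so it has exactly one minimum point. Every deck transformation fixes this point and is therefore trivial. \qed

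\begin{remark}\label{rem}
For a curve $c(\tau)$ with $1\le\tau\le\sec^2T$ and $T<\pi/2$, put $\tau=\sec^2t$ and $\gamma(t)=\phi_\tau(c(\tau))$. By \eqref{ids} and an integration by parts, Perelman's $\mathcal L$-length based at $\tau=1$ is
$$
\int_1^{\sec^2T}\sqrt{\tau-1}\left(S_{g^\tau}+|c'|^2_{g^\tau}\right)d\tau
=2F(\gamma(T))\tan T+\int_0^T\left(\tfrac12|\dot\gamma|^2-2F\right)dt .
$$
So the trajectories of Theorem \ref{osc} correspond to $\mathcal L$-geodesics, with backward time $\tan^2t$, and \eqref{vol} corresponds to the bound on the reduced volume at infinite backward time. This identification is not used in the proofs.
\end{remark}

\begin{thebibliography}{WaWa}

\bibitem[BE]{BE} D. Bakry and M. \'Emery, \emph{Diffusions hypercontractives}, S\'eminaire de Probabilit\'es XIX, Lecture Notes in Math. 1123, Springer, 1985, 177--206.

\bibitem[B1]{B1} S. Brendle, \emph{The logarithmic Sobolev inequality for a submanifold in Euclidean space}, Comm. Pure Appl. Math. 75 (2022), 449--454.

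\bibitem[B2]{B2} S. Brendle, \emph{Sobolev inequalities in manifolds with nonnegative curvature}, Comm. Pure Appl. Math. 76 (2023), 2192--2218.

\bibitem[Ca]{Ca} X. Cabr\'e, \emph{Elliptic PDE's in probability and geometry: symmetry and regularity of solutions}, Discrete Contin. Dyn. Syst. 20 (2008), 425--457.

\bibitem[CZ]{CZ} H.-D. Cao and D. Zhou, \emph{On complete gradient shrinking Ricci solitons}, J. Differential Geom. 85 (2010), 175--185.

\bibitem[CN]{CN} J. A. Carrillo and L. Ni, \emph{Sharp logarithmic Sobolev inequalities on gradient solitons and applications}, Comm. Anal. Geom. 17 (2009), 721--753; arXiv:0806.2417.

\bibitem[Ch]{Ch} B.-L. Chen, \emph{Strong uniqueness of the Ricci flow}, J. Differential Geom. 82 (2009), 363--382.

\bibitem[CoZ]{CoZ} F. Conrado and D. Zhou, \emph{The Wasserstein distance for Ricci shrinkers}, arXiv:2309.16017.

\bibitem[CMS]{CMS} D. Cordero-Erausquin, R. J. McCann and M. Schmuckenschl\"ager, \emph{Pr\'ekopa--Leindler type inequalities on Riemannian manifolds, Jacobi fields, and optimal transport}, Ann. Fac. Sci. Toulouse Math. 15 (2006), 613--635.

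\bibitem[H]{H} R. S. Hamilton, \emph{The formation of singularities in the Ricci flow}, Surveys in Differential Geometry II, International Press, 1995, 7--136.

\bibitem[HM]{HM} R. Haslhofer and R. M\"uller, \emph{A compactness theorem for complete Ricci shrinkers}, Geom. Funct. Anal. 21 (2011), 1091--1116.

\bibitem[J]{J} F. Johne, \emph{Sobolev inequalities on manifolds with nonnegative Bakry--\'Emery Ricci curvature}, arXiv:2103.08496.

\bibitem[Le]{Le} P. W. Y. Lee, \emph{Displacement interpolations from a Hamiltonian point of view}, arXiv:1205.1442.

\bibitem[LY]{LY} P. Li and S.-T. Yau, \emph{On the parabolic kernel of the Schr\"odinger operator}, Acta Math. 156 (1986), 153--201.

\bibitem[LW1]{LW} Y. Li and B. Wang, \emph{Heat kernel on Ricci shrinkers}, Calc. Var. Partial Differential Equations 59 (2020), Paper 194; arXiv:1901.05691.

\bibitem[LW2]{LW2} Y. Li and B. Wang, \emph{On the tangent flows of noncollapsed Ricci flow limit spaces}, arXiv:2610.05204.

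\bibitem[Lu]{Lu} L. Lu, \emph{Logarithmic Sobolev inequality in manifolds with nonnegative curvature via the ABP method}, arXiv:2601.17748.

\bibitem[P]{P} G. Perelman, \emph{The entropy formula for the Ricci flow and its geometric applications}, arXiv:math/0211159.

\bibitem[WaWa]{WaWa} B. Wang and J. Wang, \emph{Heat kernel on Ricci shrinker metric measure spaces}, arXiv:2609.18594.

\bibitem[WW]{WW} G. Wei and W. Wylie, \emph{Comparison geometry for the Bakry--\'Emery Ricci tensor}, J. Differential Geom. 83 (2009), 377--405.

\bibitem[Y1]{Y1} T. Yokota, \emph{Perelman's reduced volume and a gap theorem for the Ricci flow}, Comm. Anal. Geom. 17 (2009), 227--263; arXiv:0808.0303.

\bibitem[Y2]{Y2} T. Yokota, \emph{Addendum to `Perelman's reduced volume and a gap theorem for the Ricci flow'}, Comm. Anal. Geom. 20 (2012), 949--955.

\bibitem[Z]{Z} Z.-H. Zhang, \emph{On the completeness of gradient Ricci solitons}, Proc. Amer. Math. Soc. 137 (2009), 2755--2759; arXiv:0807.1581.

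\end{thebibliography}

\end{document}
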